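\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Definition}[subsubsection]{Definition}
\newtheorem{Notation}[subsubsection]{Notation}
\newtheorem{Remark}[subsubsection]{Remark}
\newtheorem{Construction}[subsubsection]{Construction}
\newtheorem{Situation}[subsubsection]{Situation}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
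\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\clO}{\mathcal O}
\newcommand{\clN}{\mathcal N}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\ev}{ev}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Do stable log maps detect affine lines?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Koll\'ar and Ruan, a smooth projective variety is uniruled exactly when it has a nonzero genus $0$ Gromov--Witten invariant, in a nonzero class, with a point insertion. We show that this criterion is false for pairs. In every dimension $n\ge 6$, we construct a smooth divisor $D\subset X$ such that $K_X+D$ is big, and yet the virtual number of complete rational curves in $X\setminus D$ through a point is positive. For affine lines, we give counterexamples in every dimension $n\ge3$, of log general type when $n\ge4$. The stable log maps being counted have no algebraic smoothing, but they are limits of smooth pseudo-holomorphic curves.
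\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth complex variety $U$, presented as the complement of a simple normal crossings divisor $D$ in a smooth projective variety $X$. In the birational geometry of $U$, the role of rational curves is played by \emph{log rational curves}, i.e., non-constant maps $\bP^1\to X$ under which at most one point maps to $D$ (\cite{KM,CZ}). These are the affine lines and the complete rational curves in $U$. The pair $(X,D)$ is called \emph{log uniruled} if such curves pass through a very general point. Log bend-and-break, recently proved by Chen--Tseng \cite{CT}, shows together with \cite{BDPP} that this happens if and only if $K_X+D$ is not pseudo-effective.

When $D=\emptyset$, Koll\'ar \cite[4.2.10]{Ko98} and Ruan \cite{Ru} characterized uniruledness by the non-vanishing of a genus $0$ Gromov--Witten invariant with a point insertion. Their criterion shows that uniruledness is a symplectic invariant, and it serves as the definition of uniruledness in symplectic birational geometry (\cite{HLR,LR}). For pairs, log rational curves are compactified by stable log maps (\cite{GS,Ch,AC}). Farajzadeh-Tehrani and Swaminathan \cite{FS} have matched these with the symplectic log maps of \cite{FT}, and the resulting invariants are determined by the absolute invariants of the strata (\cite{MR}). One is thus led to expect a logarithmic Koll\'ar--Ruan criterion. The work of McLean \cite{McL} on affine varieties and of Li--Ning \cite{LN} in real dimension $4$ points in the same direction.

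The purpose of this article is to show that the expected criterion is false. A pair can be of log general type and still be virtually covered by log rational curves.

\subsection{Main results}

\subsubsection{The invariants}
Let $n=\dim X$ and let $D_1,\ldots,D_r$ be the irreducible components of $D$. Fix $0\ne\beta\in H_2(X,\bZ)$ with $D_j\cdot\beta\ge0$ for all $j$. Put $\epsilon=0$ if all of these numbers vanish and $\epsilon=1$ otherwise. Let $\Mbar_\beta$ be the moduli space of basic stable log maps to $(X,D)$ of genus $0$ and class $\beta$ which have
\begin{itemize}
\item a marked point $x_1$ with contact order zero, and
\item when $\epsilon=1$, a marked point $x_2$ with contact order $D_j\cdot\beta$ along each $D_j$.
\end{itemize}
This space has virtual dimension $n+k(\beta)$, where $k(\beta)=-(K_X+D)\cdot\beta-2+\epsilon$. When $k(\beta)\ge0$, define
\[
N_\beta(X,D):=\int_{[\Mbar_\beta]^{\rm vir}}\ev_1^*[{\rm pt}]\cdot\psi_1^{k(\beta)}.
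\]
For $k(\beta)=0$, this is the virtual number of log rational curves of class $\beta$ through a point. The expected criterion states that $(X,D)$ is log uniruled if and only if some $N_\beta(X,D)$ is nonzero. The classical argument proves this when $D$ is the support of a nef effective divisor; see Proposition~\ref{prop:nef}.

\subsubsection{Counterexamples}
Our first result concerns smooth divisors and curves with no contact points.

\begin{IntroTheorem}[Theorem~\ref{thm:lines}(1)]\label{thm:A}
For each $n\ge5$, there exist a smooth projective $n$-fold $X$, a smooth divisor $D\subset X$ with two components, and a class $\beta$ with $\epsilon=0$ and $k(\beta)=0$, such that
\[
N_\beta(X,D)\ \ge\ \big((n-2)!\big)^{n-1}
\]
and a positive multiple of $K_X+D$ is effective. If $n\ge6$, then $K_X+D$ is big.
\end{IntroTheorem}

If we count affine lines instead, the dimension can be lowered.

\begin{IntroTheorem}[Theorems~\ref{thm:lines}(2) \& \ref{thm:conics}]\label{thm:B}
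For each $n\ge3$, there exist a smooth projective $n$-fold $X$, a simple normal crossings divisor $D\subset X$, and a class $\beta$ with $D\cdot\beta=1$ and $k(\beta)=0$, such that
\[
N_\beta(X,D)\ \ge\ \big((n-2)!\big)^{n-1}
\]
and a positive multiple of $K_X+D$ is effective. If $n\ge4$, then $K_X+D$ is big.
\end{IntroTheorem}

None of these pairs is log uniruled; see Lemma~\ref{lem:free}(2). So no log rational curve, in any class, passes through a very general point. Chen--Tseng report in \cite[\S1.1]{CT} that their attempts to prove log bend-and-break using stable log maps did not succeed. Our examples show that producing a stable log map with one contact point cannot suffice for such a proof, even if the map is virtually nontrivial.

Passing to root stacks gives an orbifold of general type which is symplectically uniruled in the sense considered in \cite{CDH}, by an invariant involving no twisted sector.

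\begin{IntroCorollary}[Corollary~\ref{cor:orbifold}]\label{cor:C}
For each $n\ge6$, there is a smooth projective orbifold of dimension $n$ which has big canonical class and a positive genus $0$ Gromov--Witten invariant whose only insertion is the untwisted point class.
\end{IntroCorollary}

The curves counted in Theorems~\ref{thm:A} and \ref{thm:B} are reducible. They become smoothable once the complex structure is allowed to be non-integrable.

\begin{IntroTheorem}[Theorem~\ref{thm:smoothing}]\label{thm:D}
Let $(X,D,\beta)$ be one of the examples above, with complex structure $J$, and let $x\in X$ be very general. Then there are almost complex structures $J_m\to J$, equal to $J$ on a fixed neighborhood of $D$, and $J_m$-holomorphic spheres of class $\beta$ through $x$ which meet $D$ in exactly $\epsilon$ points.
\end{IntroTheorem}

For $D=\emptyset$, such a sequence would force $X$ to be uniruled, by Gromov compactness.

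\subsubsection{Ingredients of the proof}
All the examples come from one construction, which depends on an integer $d=n-1$ and has three ingredients.
\begin{itemize}[itemsep=0.5ex]
\item {\bf Caps:} We arrange that a component $E$ of $D$ is a $\bP^1$-bundle over a hypersurface $S\subset\bP^d$ of degree $d$, and that $X$ contains a divisor $B\simeq\bP^d$ which meets $E$ along $S$. A \emph{cap} is the union of a fibre of $E$ and a line in $B$ which is maximally tangent to $S$. It has degree $-1$ against both $E$ and $K_X+D$. By the description of stable log maps in \cite{FS}, a transverse contact point of a curve with $E$ can be removed by attaching a cap, with no change in the virtual dimension.

\item {\bf A ruling by curves that can be capped:} We make $X$ a $\bP^1$-fibration whose general fibre $R$ meets $E$ several times and meets the rest of $D$ at most once. Using a nef divisor which is trivial on $E\cup B$, we show that the curves obtained by capping $R$ are the only stable log maps in their class through a very general point. There are finitely many of them, so the invariant is positive; see Proposition~\ref{prop:count}.

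\item {\bf Pluricanonical forms:} We find a $\bQ$-divisor in the class $K_X+D$ in which $E$ has coefficient only $3/(d+2)$; see \eqref{eq:canonical}. A contact point with $E$ thus contributes less than $1$ to the degree of this divisor, whereas a cap subtracts $1$. This leaves room for $K_X+D$ to be big and yet negative on the capped curves.
\end{itemize}

Caps are a logarithmic relative of a familiar phenomenon on the surface $\mathbb F_2$, where the union of a fibre and the $(-2)$-curve is counted although it cannot be smoothed (\cite{AB}). Two other known facts suggested the construction: mirror maps of non-canonical orbifolds can have components in twisted sectors (\cite{OP}), and rational varieties with quotient singularities can have ample canonical class (\cite{Ko08}). The proofs use none of these.

\subsection{Future directions}
We disprove the implication from non-vanishing to log uniruledness. We do not decide whether this implication holds for surfaces, or whether the reverse implication holds for all pairs. It also remains open whether log uniruledness is invariant under symplectic deformation of arbitrary pairs. Our results show that it cannot be characterized by the non-vanishing of the numbers $N_\beta$.

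\subsection{Structure of the article}
Section~\ref{sec:background} collects the facts that we need about log maps of genus $0$. In Section~\ref{sec:caps}, we give the general construction and classify the relevant stable log maps. Theorems~\ref{thm:A} and \ref{thm:B} and Corollary~\ref{cor:C} are proved in Section~\ref{sec:examples}, and Theorem~\ref{thm:D} is proved in Section~\ref{sec:smoothing}.

\subsection{Conventions}
We work over $\bC$ and write \emph{snc} for simple normal crossings. A divisor class and its pullbacks are denoted by the same letter. For a map $f:C\to X$, a subcurve $\Theta\subset C$ and a divisor class $H$, we write $H\cdot\Theta$ for $H\cdot f_*[\Theta]$. All curves $C$ are connected and nodal of genus $0$. Given an irreducible component $C_0\subset C$, the connected components of the closure of $C\setminus C_0$ are called the \emph{branches} at $C_0$. Each branch meets $C_0$ in one node.

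\section{Log maps background}\label{sec:background}

\subsection{Points of the moduli space}

\begin{Definition}[{\cite{FT}, \cite[\S6.2]{FS}}]\label{def:log-map}
A \emph{symplectic stable log map} to $(X,D)$ is a stable map $f:C\to X$, together with a vector $\mu_p=(\mu_{p,j})_j\in\bZ^r$ for each special point $p$ of the normalization of $C$, such that the following conditions hold.
\begin{enumerate}[label=(L\arabic*),itemsep=0.3ex]
\item\label{L1} At a marked point, $\mu_p$ is the prescribed contact order. If $p$ and $p'$ are the two points over a node, then $\mu_p+\mu_{p'}=0$.
\item\label{L2} For each component $C_v$ and each $j$, the line bundle $f^*\clO_X(D_j)|_{C_v}$ has a rational section $\zeta_{v,j}$ with divisor $\sum_{p\in C_v}\mu_{p,j}\,p$. If $f(C_v)\not\subset D_j$, then $\zeta_{v,j}$ is the pullback of the canonical section.
\item\label{L3} There are vectors $s_v\in\bR_{\ge0}^r$, with $s_{v,j}>0$ exactly when $f(C_v)\subset D_j$, such that $s_{v'}-s_v$ is a positive multiple of $\mu_p$ whenever $p\in C_v$ is glued to a point of $C_{v'}$.
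\item\label{L4} The sections $\zeta_{v,j}$ and local coordinates on the two sides of each node can be chosen so that the leading coefficients on the two sides agree for all $j$.
\end{enumerate}
\end{Definition}

\begin{Theorem}[{\cite[\S6.6]{FS}}]\label{thm:FS}
Every basic stable log map has an underlying symplectic stable log map. Every symplectic stable log map arises in this way from at least one, and from only finitely many, basic stable log maps.
\end{Theorem}

By \ref{L2}, we have $D_j\cdot C_v=\sum_{p\in C_v}\mu_{p,j}$. Since the dual graph of $C$ is a tree, these equations and \ref{L1} determine all the vectors $\mu_p$ from the underlying stable map. They also have the following consequence.

\begin{Lemma}\label{lem:balance}
Consider a point of $\Mbar_\beta$ and a component $C_0$ with $f(C_0)\not\subset D$.
\begin{enumerate}[(1)]
\item If $\Theta$ is a branch at $C_0$ which does not contain $x_2$, then the contact order of $f|_{C_0}$ with $D_j$ at the point $C_0\cap\Theta$ is $-D_j\cdot\Theta$.
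\item If $H$ is a nef effective $\bQ$-divisor with support in $D$, then at most one point of $C_0$ maps to the support of $H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1): Sum the equations above over the components of $\Theta$ and use \ref{L1}.

(2): By \ref{L2}, a point of $C_0$ mapping to $D$ is either $x_2$ or a node. If it is a node whose branch $\Theta$ does not contain $x_2$, then the contact order with $H$ there is $-H\cdot\Theta\le0$, and so the point does not map to the support of $H$.
\end{proof}

\subsection{Virtual counts}

For $x\in U$, write $\Mbar_\beta(x):=\ev_1^{-1}(x)$. By \cite[\S5]{GS}, this space has a perfect obstruction theory relative to the pure-dimensional stack of log curves, governed by $H^\bullet(C,f^*T_X(-\log D)(-x_1))$. Its virtual class is the Gysin pullback of $[\Mbar_\beta]^{\rm vir}$.

\begin{Lemma}\label{lem:positive}
Suppose that $k(\beta)=0$ and that exactly $m<\infty$ stable maps underlie the points of $\Mbar_\beta(x)$. If these have no nontrivial automorphisms, then $N_\beta(X,D)\ge m$.
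\end{Lemma}
\begin{proof}
By Theorem~\ref{thm:FS}, the space $\Mbar_\beta(x)$ has finitely many points, and at least $m$ of them. They have trivial stabilizers, since the forgetful morphism to stable maps is representable (\cite[Proposition~1.25]{GS}). Over such a point, the relative intrinsic normal cone is a non-empty closed substack of the vector bundle stack defined by the obstruction theory. The two have the same dimension, because the actual and virtual dimensions are both $0$. The cycle of the cone is therefore a positive integer multiple of the whole fibre, and the point contributes this integer to $N_\beta(X,D)$.
\end{proof}

\begin{Lemma}\label{lem:free}
Let $\Delta$ be an snc divisor in a smooth projective variety $X$, and let $f:\bP^1\to X$ be a non-constant map through a very general point.
\begin{enumerate}[(1)]
\item We have $\deg f^*K_X\le-2$.
\item If $f^{-1}(\Delta)\subset\{\infty\}$, then $f^*T_X(-\log\Delta)$ is globally generated and $\deg f^*(K_X+\Delta)\le-1$. In particular, no positive multiple of $K_X+\Delta$ is effective.
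\end{enumerate}
\end{Lemma}
\begin{proof}
Global generation follows from generic smoothness of the evaluation maps of the countably many families of such curves; see \cite[II.3.11]{Ko96} and \cite[\S2.3]{CZ}. The degree bounds follow because $df$ maps $\clO(2)$ nontrivially to $f^*T_X$ and, in part (2), maps $\clO(1)$ nontrivially to $f^*T_X(-\log\Delta)$.
\end{proof}

The next result is the argument of Koll\'ar and Ruan combined with Lemma~\ref{lem:balance}. We include it to show where counterexamples cannot occur.

\begin{Proposition}\label{prop:nef}
Suppose that $D$ is the support of a nef effective divisor. Then $(X,D)$ is log uniruled if and only if $N_\beta(X,D)\ne0$ for some $\beta$.
\end{Proposition}
\begin{proof}
Fix a very general $x\in X$. Any point of $\Mbar_\beta(x)$ has a non-constant component through $x$, which is a log rational curve by Lemma~\ref{lem:balance}(2). This proves one implication.

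Conversely, fix a very ample class $H$ and let $\beta$ be the class of a log rational curve through $x$ of least degree. At any point of $\Mbar_\beta(x)$, the component just found is the only non-constant one, and it is birational onto its image. A contracted branch would have to contain both $x_1$ and $x_2$, which is impossible as $f(x_1)\notin D$ and $f(x_2)\in D$. So all domains are irreducible and, by Lemma~\ref{lem:free}(2), $\Mbar_\beta(x)$ is smooth and proper of dimension $k(\beta)$.

The universal curve is a $\bP^1$-bundle $\pi$ whose section $\sigma$ given by $x_1$ is contracted by $f$. Thus $f^*H=(H\cdot\beta)(\sigma+\pi^*\psi_1)$, and so $\pi_*(f^*H)^2=(H\cdot\beta)^2\psi_1$. The left side is the pullback of the ample class of the Chow variety under a finite map. Hence $\psi_1$ is ample and $N_\beta(X,D)>0$.
\end{proof}

\section{Caps}\label{sec:caps}

\subsection{The construction}

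\begin{Notation}
Fix $d\ge2$ and homogeneous coordinates $z_0,\ldots,z_d$ on $\bP^d$. Let $\pi:P\to\bP^d$ be the $\bP^1$-bundle obtained by adding a section at infinity $B$ to the total space of $\clO(2)$. Write $w$ for the fibre coordinate, $h$ for the hyperplane class of $\bP^d$, and $\xi$ for the class of the zero section $\{w=0\}$. Then $\xi$ is nef and big, $\xi|_B=0$, and
\[
\xi=B+2h,\qquad K_P=-2\xi-(d-1)h.
\]
Let $o\in P$ be the point with $z_1=\cdots=z_d=w=0$.
\end{Notation}

\begin{Situation}\label{situ:ruling}
Let $\tilde P\to P$ be a sequence of blow-ups along smooth centres over $o$, with snc exceptional locus, and let $\Xi$ be an effective divisor whose support is this locus. Assume that
\[
\eta:=\xi-\Xi
\]
is the pullback of a very ample class under a morphism $\varphi:\tilde P\to Z$ whose general fibre $R$ is isomorphic to $\bP^1$ and is embedded in $\bP^d$ by $\pi$. Note that $\varphi(B)$ is a point.
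\end{Situation}

Two instances of Situation~\ref{situ:ruling} will be given in Section~\ref{sec:examples}.

\begin{Construction}\label{cons:X}
In Situation~\ref{situ:ruling}, choose a general divisor $G_0\in|(d+1)\eta|$ and a general hypersurface $S\subset\bP^d$ of degree $d$. Put $E_0:=\pi^{-1}(S)\subset\tilde P$. By Bertini's theorem, $E_0$, $G_0$ and the components of $\Xi$ form an snc divisor, and we have $G_0\cap B=\emptyset$ and $E_0\cap\Xi=\emptyset$.

Define $X$ to be the blow-up of $\tilde P$ along $E_0\cap G_0$. It has dimension $n=d+1$. Let $\Lambda$ be the exceptional divisor and let $E$, $G$ be the strict transforms of $E_0$, $G_0$, so that
\[
E\sim dh-\Lambda,\qquad G\sim(d+1)\eta-\Lambda.
\]
The divisor $E\simeq E_0$ is a $\bP^1$-bundle over $S$, and it meets $B\simeq\bP^d$ transversely along $S$. The sets $E\cup B$ and $G\cup\Xi$ are disjoint. The general fibre $R$ misses $G_0\cup B$, so we may view it as a curve in $X$. We put
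\[
\ell:=E\cdot R=d\,(h\cdot R)>0.
\]
\end{Construction}

\begin{Lemma}\label{lem:divisors}
In Construction~\ref{cons:X}, put $\alpha=\frac{d-1}{d+2}$. Then we have the following.
\begin{enumerate}[(1),itemsep=0.3ex]
\item The $\bQ$-divisor
\begin{equation}\label{eq:A}
A:=G+\tfrac d2\,\Xi\ \sim_\bQ\ E+\tfrac d2\,B+\tfrac{d+2}2\,\eta
\end{equation}
is nef, has degree $0$ on all curves in $E\cup B$, and satisfies $A\cdot R=\ell$.
\item Any effective $\bQ$-divisor whose support contains $G\cup\Xi$ is big.
\item We have
\begin{equation}\label{eq:canonical}
K_X+E+G\ \sim_\bQ\ \alpha G+(1-\alpha)E+\alpha B+K_{\tilde P/P}-(2+\alpha)\,\Xi.
\end{equation}
\item For any curve $\Theta$ mapping to $E\cup B$, we have
\begin{equation}\label{eq:E-degree}
E\cdot\Theta=d\,(h\cdot\Theta)-(d+1)(\xi\cdot\Theta).
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
(1): Substituting $B=\eta+\Xi-2h$, both sides of \eqref{eq:A} become $(d+1)\eta-\Lambda+\frac d2\Xi$. An irreducible curve of negative degree would lie in $G\cup\Xi$ by the first expression, and in $E\cup B$ by the second. These sets are disjoint, so $A$ is nef. The other two assertions follow from the first and second expressions respectively.

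(2): The divisor $G+(d+1)\Xi\sim_\bQ E+\frac d2B+\frac{d+2}2\xi$ is big, since $\xi$ is big.

(3): Since $K_X=K_P+K_{\tilde P/P}+\Lambda$, we have
\[
K_X+E+G\sim(d-1)\eta+h-\Lambda+K_{\tilde P/P}-2\Xi.
\]
On the other hand, $\alpha G+(1-\alpha)E+\alpha B\sim_\bQ(d-1)\eta+h-\Lambda+\alpha\Xi$.

(4): As $G\cdot\Theta=\Xi\cdot\Theta=0$, we have $\Lambda\cdot\Theta=(d+1)(\xi\cdot\Theta)$.
\end{proof}

\subsection{Caps and capped fibres}

The following count is classical.

\begin{Lemma}\label{lem:lines}
There is a dense open subset $S^\circ\subset S$ such that, for each $s\in S^\circ$, no line through $s$ lies in $S$, and exactly $(d-1)!$ lines in $\bP^d$ meet $S$ only at $s$.
\end{Lemma}
\begin{proof}
In affine coordinates centred at $s$, write the equation of $S$ as $a_1+\cdots+a_d$, with $a_i$ homogeneous of degree $i$. The pairs $(S,s)$ form an irreducible variety, and for a general pair the forms $a_i$ are general. The equations $a_1=\cdots=a_{d-1}=0$ then have exactly $(d-1)!$ solutions in $\bP^{d-1}$, and $a_d$ vanishes at none of them.
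\end{proof}

\begin{Definition}
Let $e\in E\setminus B$ be a point with $s:=\pi(e)\in S^\circ$. A \emph{cap} at $e$ is a nodal curve $F\cup L$, where $F\subset E$ is the fibre through $e$ and $L\subset B$ is a line which meets $S$ only at $s$.
\end{Definition}

By \eqref{eq:E-degree}, adjunction on $E$ and the formula for $K_P$, we have
\begin{equation}\label{eq:cap}
E\cdot F=-d-1,\quad E\cdot L=d,\quad (K_X+E)\cdot F=-2,\quad (K_X+E)\cdot L=1.
\end{equation}

Fix a very general point $x\in X$ and let $R$ be the fibre of $\varphi$ through it. The morphism $\varphi|_E:E\to Z$ is dominant and generically finite. So $R$ meets $E$ transversely, at points $e_1,\ldots,e_\ell\in E\setminus B$ whose images in $S$ are distinct and very general.

\begin{Definition}
A \emph{capped fibre} through $x$ is a nodal curve
\[
R\cup\bigcup_{i=1}^\ell(F_i\cup L_i)\longrightarrow X
\]
obtained by attaching a cap to $R$ at each $e_i$. There are $((d-1)!)^\ell$ of these, and all of them have the class
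\[
\beta:=[R]+\ell\,\big([F]+[L]\big).
\]
\end{Definition}

\subsection{Classification of stable log maps}

\begin{Proposition}\label{prop:count}
Let $D=E+D'$, where $D'$ is a union of irreducible components of $G\cup\Xi$ with $D'\cdot R\le1$. Then $E\cdot\beta=0$, $\epsilon=D'\cdot R$ and $k(\beta)=0$. Assume that the following holds.
\begin{enumerate}[label=$(*)$]
\item\label{hyp} At each point of $\Mbar_\beta(x)$, every non-constant component $C_0$ whose image contains $x$ satisfies $\eta\cdot C_0=0$.
\end{enumerate}
Then the stable maps underlying the points of $\Mbar_\beta(x)$ are exactly the capped fibres through $x$, and
\[
N_\beta(X,D)\ \ge\ \big((d-1)!\big)^\ell.
\]
\end{Proposition}
\begin{proof}
Caps are disjoint from $D'$, and $K_X\cdot R=-2$. So \eqref{eq:cap} gives $E\cdot\beta=0$, $\epsilon=D'\cdot R$ and $-(K_X+D)\cdot\beta=(2-\ell-\epsilon)+\ell$. This proves the first assertion.

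The rest of the argument has four steps. In the first three, $f:C\to X$ denotes the stable map underlying a point of $\Mbar_\beta(x)$.

\step1 We find the component through $x$. Since $C$ is connected, some non-constant component passes through $x$. By \ref{hyp}, any such component covers $R$, and so its $A$-degree is a positive multiple of $\ell$. But $A$ is nef and $A\cdot\beta=\ell$. Hence there is exactly one such component $C_0$, it maps isomorphically to $R$, and all other components have $A$-degree $0$.

\step2 We locate the branches at $C_0$. Let $\Gamma\not\subset E\cup B$ be an irreducible curve in $X$ with $A\cdot\Gamma=0$. By \eqref{eq:A}, we have $E\cdot\Gamma=B\cdot\Gamma=\eta\cdot\Gamma=0$. Thus $\Gamma$ misses $E\cup B$ and lies in a fibre of $\varphi$. This fibre is not $R$, so $\Gamma$ misses $R$ as well. Since $f(C)$ is connected, it contains no such $\Gamma$. Each branch at $C_0$ is therefore either contracted or mapped to $E\cup B$.

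By stability, a contracted branch would contain both $x_1$ and $x_2$. This is impossible, as $f(x_1)\notin D$ and $f(x_2)\in D'$. So all branches map to $E\cup B$, and they contain no marked points. It follows that $x_1$ and (if present) $x_2$ are the points of $C_0$ over $x$ and $R\cap D'$ respectively. Branches can be attached only at $e_1,\ldots,e_\ell$, and \ref{L2} shows that each $e_i$ is a node. Let $\Theta_i$ be the branch attached at $e_i$.

\step3 We show that $\Theta_i$ is a cap. Lemma~\ref{lem:balance}(1) gives $E\cdot\Theta_i=-1$. Since $h$ is nef, \eqref{eq:E-degree} forces $\xi\cdot\Theta_i\ge1$. As $\sum_i\xi\cdot\Theta_i=\xi\cdot(\beta-[R])=\ell$, we conclude that $\xi\cdot\Theta_i=1$, and then that $h\cdot\Theta_i=1$.

Thus $\pi\circ f$ is non-constant on exactly one component of $\Theta_i$, which it maps isomorphically to a line. This line contains $\pi(e_i)$, because $\Theta_i$ is connected, and so it does not lie in $S$ by Lemma~\ref{lem:lines}. The component is therefore a line $L_i\subset B$. All other non-constant components of $\Theta_i$ cover fibres of $E\to S$. Since $\xi\cdot\Theta_i=1$, there is exactly one of them, and it maps isomorphically to a fibre $F_i$. We have $e_i\in F_i$, as $e_i\notin B$.

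By stability, a maximal connected contracted subcurve of $\Theta_i$ would meet all three of $C_0$, $F_i$ and $L_i$. This is impossible, again because $e_i\notin B$. So $\Theta_i=F_i\cup L_i$, and $L_i$ has only one special point. By \ref{L2}, it meets $E$ only at that point. Hence $\Theta_i$ is a cap.

\step4 Conversely, take a capped fibre and mark it at $x$ and $R\cap D'$. We verify the conditions of Definition~\ref{def:log-map}. At all nodes, take the contact orders along $D'$ to be zero. Along $E$, take them to be
\begin{itemize}
\item $1$ on $R$ and $-1$ on $F_i$, at the node $e_i$, and
\item $d$ on $L_i$ and $-d$ on $F_i$, at the node $F_i\cap L_i$.
\end{itemize}
Condition \ref{L1} is clear. Condition \ref{L2} holds on $R$ and $L_i$ by construction, and it holds on $F_i\simeq\bP^1$ because $E\cdot F_i=-1-d$. For \ref{L3}, take $s_v$ to be the unit vector corresponding to $E$ for each $F_i$, and zero for all other components. For \ref{L4}, the canonical sections of the components of $D'$ are nonzero at the nodes and match automatically. The contact order along $E$ is nonzero at each node, so the remaining pair of leading coefficients can be matched by rescaling one local coordinate.

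By Theorem~\ref{thm:FS}, every capped fibre lifts to a point of $\Mbar_\beta(x)$. Its components are embedded and have distinct images, so it has no nontrivial automorphisms. Lemma~\ref{lem:positive} now gives the inequality.
\end{proof}

\section{The examples}\label{sec:examples}

It remains to produce instances of Situation~\ref{situ:ruling} for which \ref{hyp} holds and $K_X+D$ is effective. When checking \ref{hyp}, we use two facts about the component $C_0$. First, $A\cdot C_0\le\ell$, since $A$ is nef. Second, $C_0$ has nonnegative degree against $E$, $G$, $B$ and the components of $\Xi$, since it passes through $x$.

\subsection{Rulings by lines}\label{subsec:lines}

\begin{Construction}\label{cons:lines}
Consider the linear subsystem of $|\xi|$ spanned by $w$ and the monomials $z_iz_j$ with $1\le i,j\le d$. It maps $P$ onto $Z=\bP(1,\ldots,1,2)$, and its base ideal is $(w)+\mathfrak m_o^2$. Blow up $o$, and then blow up the intersection of the exceptional divisor with the strict transform of $\{w=0\}$. Let $\Xi_1,\Xi_2\subset\tilde P$ be the resulting exceptional prime divisors, in order of appearance. The base ideal becomes $\clO(-\Xi)$, and we have
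\[
\Xi=\Xi_1+2\,\Xi_2,\qquad K_{\tilde P/P}=d\,\Xi_1+(d+1)\,\Xi_2.
\]
The general fibre $R$ of $\varphi:\tilde P\to Z$ is the closure of the curve on which $z_0$ varies and the other coordinates are constant. It projects isomorphically to a line in $\bP^d$. Near $o$, it has the form $z_i=c_it$, $w=ct^2$, so that $\Xi_1\cdot R=0$ and $\Xi_2\cdot R=1$. We are in Situation~\ref{situ:ruling}, and Construction~\ref{cons:X} yields $X$, with $\ell=d$.
\end{Construction}

\begin{Lemma}\label{lem:star}
In Construction~\ref{cons:lines}, any rational curve $C_0\to X$ through a very general point with $A\cdot C_0\le d$ satisfies $\eta\cdot C_0=0$.
\end{Lemma}
\begin{proof}
Suppose that $\eta\cdot C_0>0$. The second expression in \eqref{eq:A} forces
\[
\eta\cdot C_0=1,\qquad B\cdot C_0=0,\qquad E\cdot C_0\le\tfrac d2-1,
\]
and the first forces $\Xi\cdot C_0\le2$. From $2h=\eta+\Xi-B$, we see that $\Xi\cdot C_0$ is odd. Therefore
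\[
\Xi_1\cdot C_0=1,\qquad \Xi_2\cdot C_0=0,\qquad h\cdot C_0=1,\qquad\xi\cdot C_0=2.
\]
It follows that $\Lambda\cdot C_0=d-E\cdot C_0\ge\frac d2+1$, and so
\[
-K_X\cdot C_0=4+(d-1)-d-\Lambda\cdot C_0\le2-\tfrac d2.
\]
This contradicts Lemma~\ref{lem:free}(1).
\end{proof}

\begin{Theorem}\label{thm:lines}
Let $X$ be as in Construction~\ref{cons:lines}.
\begin{enumerate}[(1),itemsep=0.3ex]
\item The divisor $D=E+G$ is smooth and we have $\epsilon=0$. A positive multiple of $K_X+D$ is effective if $d\ge4$, and $K_X+D$ is big if $d\ge5$.
\item The divisor $D=E+G+\Xi_2$ is snc and we have $D\cdot\beta=1$. The class $K_X+D$ is big if $d\ge3$.
\end{enumerate}
In both cases, $k(\beta)=0$ and $N_\beta(X,D)\ge((d-1)!)^d$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:star}, Proposition~\ref{prop:count} applies to both divisors. It gives all the assertions about $\beta$. Formula \eqref{eq:canonical} reads
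\[
K_X+E+G\ \sim_\bQ\ \alpha G+(1-\alpha)E+\alpha B+(d-2-\alpha)\,\Xi_1+(d-3-2\alpha)\,\Xi_2.
\]
The first four coefficients are positive for $d\ge3$. The last is $-\frac45$ for $d=3$, is zero for $d=4$, and is positive for $d\ge5$. The assertions about $K_X+D$ now follow from Lemma~\ref{lem:divisors}(2).
\end{proof}

\begin{Corollary}\label{cor:orbifold}
Let $(X,D)$ be as in Theorem~\ref{thm:lines}(1) with $d\ge5$, and let $\mathcal X$ be the $m$-th root stack of $X$ along $D$. If $m$ is sufficiently large and divisible, then $K_{\mathcal X}$ is big and the untwisted invariant $\langle[{\rm pt}]\rangle^{\mathcal X}_{0,1,\beta}$ is positive.
\end{Corollary}
\begin{proof}
The class $K_{\mathcal X}$ is the pullback of $K_X+(1-\frac1m)D$, and the big cone is open. For a smooth divisor, log invariants equal relative invariants (\cite{AMW}). In genus $0$, these equal the invariants of $\mathcal X$ for sufficiently large and divisible $m$ (\cite{ACW}).
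\end{proof}

\subsection{A ruling by conics}

For $d=2$, a line meets $S$ in too few points. We use conics instead.

\begin{Construction}\label{cons:conics}
Take $d=2$ and put $q=z_1^2-z_0z_2$. Consider the linear subsystem of $|\xi|$ spanned by $z_2^2$, $q$ and $w$, which maps $P$ onto $Z=\bP^2$. Its only base point is $o$. Setting $z_0=1$, the functions $(z_1,q,w)$ are local coordinates at $o$, and the base ideal is $(z_1^4,q,w)$.

Blow up $o$. Then, three times in succession, blow up the point where the newest exceptional divisor meets the strict transform of the curve $\{q=w=0\}$. Let $\Xi_1,\ldots,\Xi_4\subset\tilde P$ be the exceptional prime divisors. The functions $z_1$, $q$, $w$ vanish along $\Xi_i$ to orders $1$, $i$, $i$. The base ideal becomes $\clO(-\Xi)$, and we have
\[
\Xi=\sum_{i=1}^4 i\,\Xi_i,\qquad K_{\tilde P/P}=2\,\Xi.
\]
The general fibre $R$ of $\varphi$ is given by $q=cz_2^2$, $w=c'z_2^2$. It projects isomorphically to a smooth conic, meets $\Xi_4$ transversely at one point, and misses the other $\Xi_i$. We are in Situation~\ref{situ:ruling}, and Construction~\ref{cons:X} yields a threefold $X$, with $\ell=4$.
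\end{Construction}

\begin{Theorem}\label{thm:conics}
Let $X$ be as in Construction~\ref{cons:conics} and put $D=E+G+\sum_i\Xi_i$. Then a positive multiple of $K_X+D$ is effective, $D\cdot\beta=1$, $k(\beta)=0$ and $N_\beta(X,D)\ge1$.
\end{Theorem}
\begin{proof}
Here $\alpha=\frac14$, and \eqref{eq:canonical} gives
\begin{equation}\label{eq:threefold}
K_X+D\ \sim_\bQ\ \tfrac14G+\tfrac34E+\tfrac14B+\sum_{i=1}^4\big(1-\tfrac i4\big)\,\Xi_i,
\end{equation}
which is effective. By Proposition~\ref{prop:count}, it remains to check \ref{hyp}.

The divisor $D'=D-E$ is the support of the nef divisor $A$. By Lemma~\ref{lem:balance}(2), the component $C_0$ is a log rational curve for $(X,D')$, and so $(K_X+D')\cdot C_0\le-1$ by Lemma~\ref{lem:free}(2). By \eqref{eq:threefold}, we also have $(K_X+D')\cdot C_0\ge-\frac14E\cdot C_0$. Hence $E\cdot C_0\ge4$. Finally, \eqref{eq:A} gives
\[
4\ \ge\ A\cdot C_0\ \ge\ E\cdot C_0+2\,\eta\cdot C_0,
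\]
so that $\eta\cdot C_0=0$.
\end{proof}

\section{Pseudo-holomorphic smoothings}\label{sec:smoothing}

The normal bundle of $B$ has degree $-2$ on each line $L_i$, and this is what obstructs the smoothing of a capped fibre. We remove the obstruction by attaching two fibres of $\pi$ to each $L_i$. After smoothing, we cut these fibres off again, at the cost of a small change in the complex structure.

\subsection{Smoothing a capped fibre}

\begin{Theorem}\label{thm:smoothing}
Let $(X,D)$ be as in Proposition~\ref{prop:count}, with complex structure $J$, and let $f:C\to X$ be a capped fibre through $x$. Then there exist
\begin{enumerate}[(1)]
\item almost complex structures $J_m$ on $X$, which converge smoothly to $J$ and equal $J$ outside a fixed compact subset of $X\setminus D$, and
\item $J_m$-holomorphic spheres of class $\beta$ through $x$, which Gromov converge to $f$ and meet $D$ in exactly $\epsilon$ points.
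\end{enumerate}
\end{Theorem}
\begin{proof}
We proceed in three steps.

\step1 We move the lines off $B$. View $L_i$ as a line in $\bP^d$, choose two general points $y_{i1},y_{i2}\in L_i$, and let $Q_i$ be a quadratic form on $L_i$ with these zeros. For small $\delta\ne0$, the curve
\[
L_i^\delta:=\{w=Q_i/\delta\}\subset\pi^{-1}(L_i)
\]
misses all the blow-up centres, so we may view it in $X$. It meets $E$ at a single point of $F_i\setminus\{e_i\}$, with contact order $d$. As $\delta\to0$, it converges to the union of $L_i$ and the two fibres of $\pi$ over $y_{i1}$ and $y_{i2}$.

Replacing each $L_i$ by $L_i^\delta$ gives a stable map $f^\delta:C^\delta\to X$. Exactly as in Step~4 of Proposition~\ref{prop:count}, it lifts to a stable log map to the pair $(X,E)$, with a single marked point $x_1$ over $x$.

\step2 We show that $f^\delta$ is a limit of irreducible rational curves in $X\setminus E$ through $x$. Consider the log differential
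\[
df^\delta:\omega_{C^\delta}^\vee\to(f^\delta)^*T_X(-\log E).
\]
It is nowhere zero, since all components are embedded and all nodes have nonzero contact order. So its cokernel $\clN$ is a vector bundle. We check that $\clN$ is globally generated on each component.
\begin{enumerate}[(a),itemsep=0.3ex]
\item On $R$, it is the normal bundle of $R$, which is trivial.
\item On $F_i$, the bundle $T_X(-\log E)$ is an extension of $T_E|_{F_i}\simeq\clO(2)\oplus\clO^{d-1}$ by $\clO$.
\item On $L_i^\delta$, the bundle $T_X(-\log E)$ is an extension of $T_{\bP^d}(-\log S)|_{L_i}$ by $\clO(2)$. The line $L_i$ is a very general member of an irreducible family of maximally tangent lines. The closure of the union of these lines is irreducible and strictly contains $S$, so it is $\bP^d$. Thus $T_{\bP^d}(-\log S)|_{L_i}$ is globally generated by Lemma~\ref{lem:free}(2).
\end{enumerate}
Since $C^\delta$ is a tree of rational curves, it follows that $H^1(C^\delta,\clN(-x_1))=0$.

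The obstruction to extending a deformation of $f^\delta$ over a given extension of its log curve, keeping $x_1$ at $x$, lies in $H^1((f^\delta)^*T_X(-\log E)(-x_1))$. Changing the extension of the log curve changes this obstruction by an arbitrary element of the image of $H^1(\omega_{C^\delta}^\vee(-x_1))$. The quotient is $H^1(\clN(-x_1))=0$. So the space of stable log maps through $x$ is log smooth at $f^\delta$, and the locus with trivial log structure is dense near $f^\delta$. This locus consists of maps $\bP^1\to X\setminus E$.

Letting $\delta\to0$ and taking a diagonal sequence, we obtain holomorphic spheres $u_m:\bP^1\to X\setminus E$ through $x$. They Gromov converge to the stable map obtained from $f$ by attaching a fibre of $\pi$ at each $y_{ij}$.

\step3 We remove the extra fibres. Around the points $y_{ij}\in B$, choose coordinate polydiscs
\[
\{(z,\zeta)\in\bC\times\bC^{n-1}\;:\;|z|<3,\ |\zeta|<3\}
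\]
with disjoint closures in $X\setminus(D\cup\{x\})$, in which $f(C)$ is given by $\zeta=0$. We make the following modification in each of them.

For large $m$, the part of $u_m$ which converges to the annulus $\{\frac12<|z|<\frac52\}\subset L_i$ is the graph of a holomorphic function $\zeta=g_m(z)$, and $g_m\to0$ smoothly. Fix a cutoff function $\chi(z)$ which is $0$ for $|z|\le1$ and $1$ for $|z|\ge2$. Discard this annulus, together with the disc inside it which contains the extra fibre in the limit. Replace them by the graph of $\chi g_m$ over $\{|z|<\frac52\}$. We get smooth maps $u_m'$ from Riemann spheres to $X\setminus E$ which pass through $x$ and converge to $f$. In particular, they have class $\beta$.

Fix a cutoff function $\rho(\zeta)$ which is $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Define $J_m$ by declaring
\[
dz\qquad\text{and}\qquad d\zeta-\rho(\zeta)\,\bar\partial(\chi g_m)
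\]
to be of type $(1,0)$. Then $J_m\to J$ smoothly, and $J_m=J$ outside the compact sets $\{1\le|z|\le2,\ |\zeta|\le2\}$. For large $m$, the graph of $\chi g_m$ is $J_m$-holomorphic, while the rest of $u_m'$ is holomorphic and misses these sets. So $u_m'$ is $J_m$-holomorphic.

Finally, $u_m'$ misses $E$ and is holomorphic near $D'$. Since $D'\cdot\beta=\epsilon$, positivity of intersections shows that it meets $D$ in exactly $\epsilon$ points.
\end{proof}

\end{document}
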